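\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}

\title{Fully Localized Lumps and Dromions in a (3+1) dimensional Bogoyavlensky-Konopelchenko Equation: Collisions, Optimal Decay and Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of the (3+1) dimensional Bogoyavlensky-Konopelchenko equation which are smooth, have bounded derivatives and are localized in all three space directions. For every value of the parameters, a nonzero solitary wave of size $O(r^{-\sigma})$ exists if and only if $\sigma\le1$. For $\alpha\ne\gamma_1+\gamma_2$, we construct closed form solutions in which any number of lumps with this optimal decay collide elastically. We also classify the solitary waves whose gradient is $O(r^{-1-\varepsilon})$. They exist only for $\alpha=\gamma_1+\gamma_2$, they all have the same velocity, and they are given by one explicit formula. Finally, three dimensional dromions on zero background exist if and only if $\alpha=\gamma_1+\gamma_2$, and they always carry a ghost wave. The classification and the nonexistence results assume no ansatz and no smallness.
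\end{abstract}

\section{Introduction}
Integrable equations in (2+1) dimensions support two well known kinds of localized waves. Lumps decay algebraically and emerge unchanged from collisions \cite{MZBIM}. Dromions decay exponentially and are sustained by ghost solitons, which appear in an auxiliary field \cite{BLMP88,FS,RL}. There are also limits to localization, which have been established for equations of Kadomtsev-Petviashvili type \cite{dBS} and for the Novikov-Veselov equation \cite{Nov,Kaz}. Much less is known in (3+1) dimensions.

The usual tools for constructing such waves are Hirota's method, the Moutard transformation \cite{AN,Ohta}, separation of variables \cite{Lou,TLZ} and truncated Painlev\'e expansions. In three space dimensions, the resulting waves are often localized only in plane sections. For example, a sum of two squares of linear forms is constant along a line, so that it produces only a lump-type solution in the sense of Ma and Zhou \cite{MZ}.

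We consider the (3+1) dimensional Bogoyavlensky-Konopelchenko equation, Eq.~(\ref{BK}) below, which has four parameters $\alpha,\beta,\gamma_1,\gamma_2$. Senthil Kumar and Radha \cite{SR} took up the problem of finding its lumps and dromions. For $\alpha=\gamma_1=\gamma_2=0$, they obtained the solution
\begin{equation}
u=\frac{2}{x+\zeta(y)}+u_1(z,t) \label{old}
\end{equation}
with two arbitrary functions. It has a pole on the surface $x=-\zeta(y)$, and its moving part $u_1$ does not decay in $x$ or $y$. Wronskian, Grammian, lump and lump-kink solutions of an extended form of the equation have since appeared in \cite{EPJ}, and multi-lump solutions of a related model in \cite{IJ}. These works construct particular families. To our knowledge, the optimal decay rate, the classification of localized waves and the conditions for the existence of dromions have not been determined. We determine them here for all parameters, and we construct lumps which are localized in $\R^3$ and collide.

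The paper is arranged as follows. Section 2 gives closed form solutions for arbitrary parameters, by adapting known (2+1) dimensional formulas. Section 3 contains the new results. These are the colliding lumps (Theorem 2), the classification of solitary waves and the optimal decay rate (Theorem 3 and its Corollary), and the criterion for dromions (Theorem 4). Section 4 gives the conclusions.

\section{(3+1) dimensional Bogoyavlensky-Konopelchenko Equation}
The equation reads
\begin{multline}
u_{xt}+u_{yt}+u_{xxxx}+u_{xxxy}+6u_xu_{xx}+3u_xu_{xy}+3u_{xx}u_y\\
+\alpha u_{xy}+\beta u_{xz}+\beta u_{yz}+\gamma_1u_{xx}+\gamma_2u_{yy}=0, \label{BK}
\end{multline}
with real constants $\alpha,\beta,\gamma_1,\gamma_2$. We put
\begin{equation}
X=x-y-(\alpha-2\gamma_2)t,\quad Y=y-\gamma_2t,\quad Z=z-\beta t,\quad T=t,\qquad \delta=\gamma_1+\gamma_2-\alpha .
\end{equation}
Then $\partial_X=\partial_x$, $\partial_Y=\partial_x+\partial_y$ and $\partial_T=\partial_t+(\alpha-\gamma_2)\partial_x+\gamma_2\partial_y+\beta\partial_z$, so that Eq.~(\ref{BK}) is equivalent to
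\begin{equation}
q_T+q_{XXX}+3(u_Xq)_X+\delta u_{XX}=0,\qquad q=u_Y=u_x+u_y. \label{red}
\end{equation}
The variable $Z$ enters only as a parameter. For each $Z$, the function $u+\delta Y/3$ solves the equation of Boiti, Leon, Manna and Pempinelli \cite{BLMP86}. Singh \cite{Singh} found a passive coordinate of this kind in some Calogero-Bogoyavlenskii-Schiff models.

Part (a) of the next theorem is the Pfaffian formula of \cite{AN,Ohta} in the present setting, and part (b) is a separated solution of the type in \cite{Lou,TLZ}. For column vectors $g,h$ we write $W(g,h)=hg^\top-gh^\top$.

\head{Theorem 1:} The function $u=2\phi_X/\phi$ solves Eq.~(\ref{BK}) wherever $\phi\ne0$ in each of the following cases.

(a) The parameters are arbitrary and $\phi=\sqrt{\det M}$, where the real column vector $f$ and the real skew-symmetric matrix $M$, both of size $2N$, satisfy
\begin{gather}
f_{XY}+\kappa f=0,\qquad f_T+f_{XXX}=0,\qquad \kappa=\delta/3, \label{lin}\\
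M_X=W(f,f_X),\qquad M_Y=W(f_Y,f),\qquad M_T=2W(f_X,f_{XX})-W(f,f_{XXX}). \label{M}
\end{gather}

(b) $\delta=0$ and $\phi=\phi_1(X,Z,T)+\phi_2(Y,Z)$, where $\phi_{1T}+\phi_{1XXX}=0$ and $\phi_2$ is arbitrary.

\head{Proof:} For $u=2\phi_X/\phi$, the left side of Eq.~(\ref{red}) equals $2(\mathcal B/\phi^2)_X$, where
\[
\mathcal B=\phi(\phi_T+\phi_{XXX})_Y-\phi_Y(\phi_T+\phi_{XXX})-3\phi_X\phi_{XXY}+3\phi_{XX}\phi_{XY}+\delta(\phi\phi_{XX}-\phi_X^2).
\]
In case (b), every term of $\mathcal B$ vanishes. In case (a), define the totally antisymmetric brackets
\[
[g,h]=g^\top M^{-1}h,\qquad [g,h,a,b]=[g,h][a,b]-[g,a][h,b]+[g,b][h,a].
\]
If $\partial M=W(g,h)$, the formulas for the derivative of a determinant and of an inverse give
\[
\partial\phi=\phi[g,h],\qquad \partial(\phi[a,b])=\phi\big([\partial a,b]+[a,\partial b]+[g,h,a,b]\big).
\]
Let $0,1,2,3,*$ stand for $f,f_X,f_{XX},f_{XXX},f_Y$. From Eqs.~(\ref{lin}) and (\ref{M}), we obtain
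\begin{gather*}
\phi_X=\phi[0,1],\quad \phi_{XX}=\phi[0,2],\quad \phi_{XXX}=\phi([1,2]+[0,3]),\quad \phi_T=\phi(2[1,2]-[0,3]),\\
\phi_Y=\phi[*,0],\quad \phi_{XY}=\phi[*,1],\quad \phi_{XXY}=\phi([*,2]-\kappa[0,1]),\\
(\phi_T+\phi_{XXX})_Y=3(\phi[1,2])_Y=3\phi([*,0,1,2]-\kappa[0,2]).
\end{gather*}
Therefore
\[
\mathcal B/\phi^2=3\big([*,0,1,2]-[*,0][1,2]+[*,1][0,2]-[*,2][0,1]\big)+(\delta-3\kappa)\big([0,2]-[0,1]^2\big)=0 .
\]
\done

Any function of $(z,t)$ may be added to a solution of Eq.~(\ref{BK}). Up to such a term, Eq.~(\ref{old}) is the case $\phi_1=X$, $\phi_2=Y+\zeta(Y)$ of part (b).

\section{Localized Solutions of (3+1) dimensional Bogoyavlensky-Konopelchenko Equation}
We write $\br=(x,y,z)$, $r=|\br|$ and $\jp{\cdot}=(1+|\cdot|^2)^{1/2}$. A solution is \emph{regular} if it is real and smooth, and each of its derivatives of positive order is bounded. A \emph{solitary wave} is a regular solution $u=U(\br-\bv t)$. We also regard its profile $U$ as a function of $(X-c_1T,Y-c_2T,Z-c_3T)$, where, for $\bv=(v_x,v_y,v_z)$,
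\begin{equation}
c_1=v_x-v_y-\alpha+2\gamma_2,\qquad c_2=v_y-\gamma_2,\qquad c_3=v_z-\beta . \label{c}
\end{equation}
A \emph{lump} is a nonzero solitary wave which decays algebraically in every direction of $\R^3$. It need not be rational.

\subsection{Rational lumps}
Let $\delta=0$. The choice $\phi_1=(X-a(Z))^2$, $\phi_2=b(Y,Z)>0$ in Theorem 1(b) gives
\begin{equation}
u=\frac{4\,(X-a(Z))}{(X-a(Z))^2+b(Y,Z)}, \label{rat}
\end{equation}
which travels with the velocity $(\gamma_1,\gamma_2,\beta)$. In particular,
\begin{equation}
u=\frac{4\,(x-y-(\gamma_1-\gamma_2)t)}{1+(x-y-(\gamma_1-\gamma_2)t)^2+(y-\gamma_2t)^2+(z-\beta t)^2} \label{ex}
\end{equation}
is a lump with $U=O(r^{-1})$ and $\nabla U=O(r^{-2})$.

\subsection{N-lump solution}
Let $\delta\ne0$. Choose any distinct velocities $\bv_1,\dots,\bv_N$ whose $z$-components differ from $\beta$. With $c_1,c_2,c_3$ computed from $\bv_n$ by Eq.~(\ref{c}), set
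\[
(X_n,Y_n,T_n)=(X,Y,T)-\frac{Z}{c_3}(c_1,c_2,1),\qquad \theta_n(k)=kX_n+\frac{\kappa}{k}Y_n+k^3T_n .
\]
Since $T_n=-(Z-c_3T)/c_3$, $X_n=X-c_1T+c_1T_n$ and $Y_n=Y-c_2T+c_2T_n$, the vector $(X_n,Y_n,T_n)$ is an invertible linear function of $\br-\bv_nt$. Thus all the plane waves $e^{i\theta_n(k)}$ are steady in the same moving frame. Superpositions of this kind are familiar from linear X waves \cite{LG}.

Take arbitrary nonzero functions $A_1,\dots,A_{2N}\in C_c^\infty(\R\setminus\{0\})$ with $A_j(-k)=\overline{A_j(k)}$ and pairwise disjoint supports. With $n(j)=\lceil j/2\rceil$, define $\Omega_{jj}=0$ and
\begin{equation}
f_j=\int A_j(k)e^{i\theta_{n(j)}(k)}dk,\qquad
\Omega_{jj'}=\iint\frac{k-l}{k+l}A_j(k)A_{j'}(l)\,e^{i\theta_{n(j)}(k)+i\theta_{n(j')}(l)}\,dk\,dl \label{Om}
\end{equation}
for $j\ne j'$. Here $k^2\ne l^2$ on the support of the integrand. Since the phases are odd in $k$, both $f$ and $\Omega$ are real. We scale the $A_j$ so that
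\begin{equation}
\sum_{j'\ne j}\iint\Big|\frac{k-l}{k+l}A_j(k)A_{j'}(l)\Big|\,dk\,dl\le\frac12\quad\text{for every }j. \label{small}
\end{equation}
Let $J$ be block diagonal with $N$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and put $M=J+\Omega$.

The vector $f$ satisfies Eq.~(\ref{lin}). Differentiation in $X$, $Y$ and $T$ replaces the kernel $(k-l)/(k+l)$ by
\[
i(k-l),\qquad i\kappa(l^{-1}-k^{-1}),\qquad i(k^3-2k^2l+2kl^2-l^3),
\]
respectively, which is exactly Eq.~(\ref{M}). By Eq.~(\ref{small}), the operator norm of the skew-symmetric matrix $\Omega$ is at most $1/2$, so $\det M\ge4^{-N}$. All derivatives of $\Omega$ are bounded. Hence Theorem 1(a), applied to $M$ and to its diagonal blocks, shows that
\begin{equation}
u=\partial_x\ln\det(J+\Omega),\qquad U_n(\br-\bv_nt)=2\,\partial_x\ln(1+\Omega_{2n-1,2n}) \label{N}
\end{equation}
are regular solutions of Eq.~(\ref{BK}) on all of $\R^4$.

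\subsection{Asymptotic analysis of N lumps}
\head{Theorem 2:} Let $\alpha\ne\gamma_1+\gamma_2$. Each $U_n$ in Eq.~(\ref{N}) is a lump, and $U_n$ and all its derivatives are $O(r^{-1})$. Moreover, for all $\br$ and $t$,
\begin{equation}
\Big|u(\br,t)-\sum_{n=1}^NU_n(\br-\bv_nt)\Big|\le C\sum_{m<n}\jp{\br-\bv_mt}^{-2/3}\jp{\br-\bv_nt}^{-2/3}. \label{el}
\end{equation}
The right side is $O(|t|^{-2/3})$ uniformly in $\br$ as $t\to\pm\infty$. The lumps therefore collide elastically and without phase shift.

\head{Proof:} If $U_n\equiv0$, then $\partial_X\Omega_{2n-1,2n}\equiv0$. This is the Wronskian in $X$ of the nonzero analytic functions $f_{2n-1}$ and $f_{2n}$, which would then be proportional. Their Fourier transforms in $X$ have disjoint supports, so this is impossible.

Write $(X_n,Y_n,T_n)=\rho_n\omega$ with $|\omega|=1$. Then $\rho_n$ is comparable to $|\br-\bv_nt|$, and $\theta_n=\rho_n\Psi$, where
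\[
\Psi'(k)=k^{-2}Q(k^2),\qquad Q(s)=3\omega_3s^2+\omega_1s-\kappa\omega_2 .
\]
Since $\kappa\ne0$, the polynomial $Q$ is nonzero for every $\omega$. The phase in $\Omega_{2n-1,2n}$ is $\rho_n(\Psi(k)+\Psi(l))$. At a stationary point in the support, $k^2$ and $l^2$ are distinct roots of $Q$. Both are then simple, so the Hessian determinant $\Psi''(k)\Psi''(l)$ is nonzero. The method of stationary phase with parameters \cite[Section 7.7]{Hor} and the compactness of the sphere give $\Omega_{2n-1,2n}=O(\jp{\rho_n}^{-1})$ uniformly in $\omega$. Differentiation changes only the amplitude, so the same bound holds for all derivatives. This proves the decay of $U_n$.

Next, $Q$ has no triple root. Hence $|\Psi'|+|\Psi''|+|\Psi'''|$ has a positive lower bound, uniform in $\omega$, on each compact set $K\subset\R\setminus\{0\}$. Van der Corput's lemma \cite[Chapter VIII]{Stein} gives
\[
\Big|\int_Ie^{i\theta_n(k)}dk\Big|\le C\jp{\rho_n}^{-1/3}\quad\text{for all intervals }I\subset K .
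\]
Integrating by parts once in $k$ and once in $l$ in Eq.~(\ref{Om}), we find that $\Omega_{jj'}$ and $\partial_X\Omega_{jj'}$ are $O(\jp{\rho_{n(j)}}^{-1/3}\jp{\rho_{n(j')}}^{-1/3})$.

Write $M=M_0+E$, where $M_0$ consists of the diagonal $2\times2$ blocks. The difference in Eq.~(\ref{el}) is $\partial_X\ln\det(1+M_0^{-1}E)$, and this determinant is bounded away from zero. Since $\mathrm{tr}(M_0^{-1}E)=0$, the determinant equals $1$ plus terms of degree at least two in the entries of $E$. The last estimate now gives Eq.~(\ref{el}). \done

\subsection{Classification of solitary waves}
The gradient of the lumps in Theorem 2 is $O(r^{-1})$. Any faster power determines the parameters, the velocity and the form of the wave.

\head{Theorem 3:} Let $U(\br-\bv t)$ be a nonconstant solitary wave of Eq.~(\ref{BK}) with $\nabla U=O(r^{-\sigma})$ for some $\sigma>1$. Then
\[
\alpha=\gamma_1+\gamma_2,\qquad \bv=(\gamma_1,\gamma_2,\beta),
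\]
and, up to an additive constant, the wave is given by Eq.~(\ref{rat}) with smooth functions $a(Z)$ and $b(Y,Z)>0$.

\head{Corollary:} For all $\alpha,\beta,\gamma_1,\gamma_2$, Eq.~(\ref{BK}) has a nonzero solitary wave with $U=O(r^{-\sigma})$ if and only if $\sigma\le1$.
\medskip

We need two tools. The first is the standard interpolation inequality
\begin{equation}
\|g\|_{H^j}\le C\|g\|_{L^2}^{1-j/K}\|g\|_{H^K}^{j/K},\qquad 0\le j<K, \label{int}
\end{equation}
valid on a ball and on the whole space. Suppose that $g$ and all its derivatives are bounded. Sobolev embedding and Eq.~(\ref{int}) give, for every multi-index $\nu$ and every $0<\theta<1$,
\begin{equation}
|\partial^\nu g|\le C\|g\|_{L^2(B)}^{\theta}\quad\text{on every unit ball }B. \label{loc}
\end{equation}
Here $C$ depends only on $\nu$, $\theta$ and the bounds for $g$ and its derivatives. In particular, algebraic decay passes from $g$ to all its derivatives with an arbitrarily small loss in the exponent.

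The second tool is a linear estimate in the $(X,Y)$ plane. Its proof starts from Agmon's factorization argument \cite[Appendix A]{Ag}. Put $D=-i\partial$, $\|g\|_{(s)}=\|\jp{X,Y}^sg\|_{L^2(\R^2)}$ and
\[
p(\xi,\eta)=c_2\eta^2+(c_1\xi+\xi^3)\eta-\delta\xi^2 .
\]

\head{Lemma:} Let $\delta\ne0$, $c_1,c_2\in\R$ and $1<2s<\sigma$. There are $m$ and $C$ such that
\[
\|g_X\|_{(-s)}\le C\sum_{|\nu|\le m}\|\partial^\nu F\|_{(s)}
\]
for all smooth $g,F$ with $p(D)g=F_X$ such that, for every $\nu$, $\partial^\nu\nabla g=O(\jp{X,Y}^{-\sigma})$ and $\partial^\nu F=O(\jp{X,Y}^{-2\sigma})$.

\head{Proof:} Let $\mathcal J$ be the set of polynomials $P(\xi,\eta)$ with $P(0,0)=0$ for which such an estimate holds with $P(D)g$ in place of $g_X$. The admissible pairs $(g,F)$ are closed under differentiation, so $\mathcal J$ is an ideal. It contains $p$, and we must show that it contains $\xi$.

If $h(Y)\to0$ as $Y\to\pm\infty$, then for every complex $\lambda$,
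\begin{equation}
\sup|h|\le\int|(D_Y-\lambda)h|\,dY. \label{ode}
\end{equation}
This follows by variation of constants, starting from $-\infty$ if $\mathrm{Im}\,\lambda\ge0$ and from $+\infty$ otherwise. Let a hat denote the Fourier transform in $X$, where for $\xi\ne0$ we define $\hat g=\widehat{g_X}/(i\xi)$. Then $\hat g$ and its $Y$-derivatives vanish at $Y=\pm\infty$, and $P(D)g$ has the transform $P(\xi,D_Y)\hat g$ whenever $P(0,0)=0$.

For all but finitely many $\xi$, the polynomial $p$ has degree one or two in $\eta$. Let $\lambda_j$ be its roots, and put $p_j=p/(\eta-\lambda_j)$. By Eq.~(\ref{ode}),
\begin{equation}
|p_j(\xi,D_Y)\hat g|\le|\xi|\int|\hat F|\,dY. \label{pj}
\end{equation}
Since $p_\eta=\sum_jp_j$, Plancherel's theorem and Minkowski's inequality give
\[
\sup_Y\|p_\eta(D)g\|_{L^2_X}\le2\int\|F_X\|_{L^2_X}\,dY\le C\|F_X\|_{(s)} .
\]
As $s>1/2$, the left side controls $\|p_\eta(D)g\|_{(-s)}$. Hence $p_\eta\in\mathcal J$. The same argument with the variables interchanged gives $p_\xi\in\mathcal J$.

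Suppose that $c_2=0$. Then $\eta p_\eta-p=\delta\xi^2$, so $\xi^2\in\mathcal J$. If $c_1\ne0$, we use $p_\eta-\xi^3=c_1\xi$. If $c_1=0$, we use $p_\xi-3\xi^2\eta=-2\delta\xi$. In both cases $\xi\in\mathcal J$.

Suppose that $c_2\ne0$. Then $\mathcal J$ contains
\[
H(\xi)=p_\eta^2-4c_2p=\xi^2\big[(c_1+\xi^2)^2+4c_2\delta\big]\quad\text{and}\quad H'=2p_\eta p_{\xi\eta}-4c_2p_\xi ,
\]
and hence their greatest common divisor. Since $c_2\delta\ne0$, the square bracket can have a multiple root only at $\xi=0$. If $c_1^2+4c_2\delta\ne0$, the divisor is therefore $\xi$. Otherwise $c_1\ne0$ and $H=\xi^4(2c_1+\xi^2)$, so the divisor is $\xi^3$. In this last case, we use $(p_1-p_2)^2=H$ in Eq.~(\ref{pj}) to get
\[
|\xi(2c_1+\xi^2)\hat g|\le2\,|2c_1+\xi^2|^{1/2}\int|\hat F|\,dY .
\]
As before, this gives $\xi(2c_1+\xi^2)\in\mathcal J$. Subtracting $\xi^3$, we obtain $\xi\in\mathcal J$. \done

\head{Proof of Theorem 3:} By Eq.~(\ref{loc}), after decreasing $\sigma>1$ we may assume that all derivatives of $U$ of positive order are $O(\jp{\br}^{-\sigma})$. Note that $q\not\equiv0$, since otherwise $\nabla U$ would be independent of $Y$ and would vanish by its decay. In the same way, $U_X\not\equiv0$. The first three steps exclude every case except $\delta=c_1=c_2=c_3=0$.

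\step{Step 1: $c_3=0$.} Multiply Eq.~(\ref{red}) by $2q$ and integrate over the $(X,Y)$ plane at fixed $Z$. Since $\iint u_Yu_{XX}=-\iint u_{XY}u_X=0$, we get
\[
\frac{d}{dT}\iint q^2\,dX\,dY=-3\iint u_{XX}\,q^2\,dX\,dY .
\]
If $c_3\ne0$, then $\sup_{X,Y}|u_{XX}|\le C\jp{Z-c_3T}^{-\sigma}$ is integrable in $T$, while $\iint q^2\le C\jp{Z-c_3T}^{2-2\sigma}$ tends to zero. Gronwall's inequality, applied from $T=+\infty$, gives $q\equiv0$. This is a contradiction, so $c_3=0$.

Each section $w=U(\cdot,\cdot,Z)$, with $q=w_Y$, now satisfies
\begin{equation}
-c_1q_X-c_2q_Y+q_{XXX}+3(w_Xq)_X+\delta w_{XX}=0. \label{sec}
\end{equation}

\step{Step 2: $\delta=0$.} Suppose that $\delta\ne0$. Equation (\ref{sec}) is $p(D)w=F_X$ with $F=-3w_Xw_Y$. Fix $s$ with $1<2s<\sigma$, and let $\mu(Z)=\|w_X\|_{(-s)}$. All constants in this step are independent of $Z$.

By Eq.~(\ref{loc}), $|\partial^\nu w_X|\le C(\mu\jp{X,Y}^s)^{1/2}$. A weighted geometric mean of this bound and the decay bound gives $|\partial^\nu w_X|\le C\mu^{\varepsilon_0}\jp{X,Y}^{-\sigma'}$, with $\varepsilon_0>0$ and $\sigma'>1$ independent of $\nu$. Integrating $\partial^\nu w_{XY}$ in $X$, we find $|\partial^\nu w_Y|\le C\mu^{\varepsilon_0}$. A second geometric mean with the decay bound gives
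\[
|\partial^\nu w_Y|\le C\mu^{2\varepsilon}\jp{X,Y}^{-2s},\qquad 2\varepsilon=\varepsilon_0(1-2s/\sigma)>0 .
\]
Also, Eq.~(\ref{int}) applied to $\jp{X,Y}^{-s}w_X$ with large $K$ gives $\|\partial^\nu w_X\|_{(-s)}\le C\mu^{1-\varepsilon}$. Hence $\|\partial^\nu F\|_{(s)}\le C\mu^{1+\varepsilon}$, and the Lemma yields $\mu\le C\mu^{1+\varepsilon}$.

Thus $\mu$ takes no values in some interval $(0,\mu_0)$. By dominated convergence, $\mu$ is continuous and tends to zero as $|Z|\to\infty$. So $\mu\equiv0$, which contradicts $U_X\not\equiv0$.

\step{Step 3: $c_1=c_2=0$.} With $\delta=0$, Eq.~(\ref{sec}) gives
\[
c_2\frac{d}{dY}\int q^2\,dX=3\int w_{XX}\,q^2\,dX .
\]
If $c_2\ne0$, the argument of Step 1 in the variable $Y$ gives $q\equiv0$. So $c_2=0$, and one integration of Eq.~(\ref{sec}) gives
\begin{equation}
q_{XX}+(3w_X-c_1)q=0. \label{sch}
\end{equation}
If $c_1<0$, the nonnegative function $e=q_X^2-c_1q^2$ satisfies $|e_X|\le C|w_X|e$ and vanishes at $X=\infty$. As $w_X$ is integrable in $X$, we get $q\equiv0$ again.

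If $c_1>0$, put $m(Y)=\sup_X|w_X|$. Equation (\ref{sch}) implies $\int\big(q_X^2+(c_1-3w_X)q^2\big)dX=0$. Hence $q(\cdot,Y)=0$ on the open set where $3m(Y)<c_1$, and $m$ is constant on each component of this set. Since $m\to0$ at $-\infty$, one component is unbounded to the left, and $m=0$ on it. By continuity of $m$, it has no finite endpoint. So $q\equiv0$ once more. Therefore $c_1=0$, and Eq.~(\ref{c}) gives $\bv=(\gamma_1,\gamma_2,\beta)$.

\step{Step 4: the profile.} The function $U$ has radial limits, and its oscillation on the sphere of radius $r$ is $O(r^{1-\sigma})$. After subtracting a constant, $U\to0$ at infinity. Fix a $Z$ with $w\not\equiv0$, and choose $Y_0$ with $q(\cdot,Y_0)\not\equiv0$. Define
\[
\phi=\exp\Big(\frac12\int_0^Xw\,dX'\Big),\qquad \chi(X)=(q\phi^2)(X,Y_0),\qquad \psi=\frac{\chi}{\phi^2},\qquad R=\psi_{XX}+3w_X\psi .
\]
Then $\psi=q$ at $Y=Y_0$, and $\psi_Y=-I\psi$ with the bounded function $I=\int_0^Xq\,dX'$. So $\psi$ and its derivatives are bounded in $X$, locally uniformly in $Y$. Direct differentiation and Eq.~(\ref{sch}) give
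\[
R_Y=-IR+2(q_X\psi-q\psi_X),\qquad (q_X\psi-q\psi_X)_X=-qR .
\]
The Wronskian $q_X\psi-q\psi_X$ vanishes at $X=-\infty$, and hence
\[
\sup_X|R_Y|\le3\,\|q\|_{L^1_X}\sup_X|R| .
\]
By Eq.~(\ref{sch}), $R=0$ at $Y=Y_0$. Gronwall's inequality gives $R\equiv0$, that is,
\[
\chi''\phi-4\chi'\phi_X+4\chi\phi_{XX}=0 .
\]

As $Y\to\infty$ at fixed $X$, we have $\phi\to1$ and $\phi_X,\phi_{XX}\to0$. Thus $\chi''=0$ and $\chi\phi_{XX}=\chi'\phi_X$. Differentiating, we find $\phi_{XXX}=0$. If $\chi$ were constant, $\phi$ would be positive and affine in $X$, which would force $w\equiv0$. So $\chi$ has exactly one zero $a=a(Z)$, and $\phi_X(a,Y)=0$ for all $Y$. It follows that on each line parallel to the $X$-axis, $U$ either vanishes or equals $4(X-a(Z))/((X-a(Z))^2+b)$ with $b>0$.

Finally, $\int|\nabla U|\,dX$ is bounded in $(Y,Z)$, so the restrictions of $U$ to any two such lines differ by an integrable function. The nonzero profile is not integrable and occurs on some line. It therefore occurs on every line. The function $a$ is smooth because it is a simple zero of $U$, and then so is $b=4/U_X(a(Z),Y,Z)$. \done

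\head{Proof of the Corollary:} For $\sigma\le1$, use Eq.~(\ref{ex}) if $\delta=0$ and Theorem 2 if $\delta\ne0$. If $U\not\equiv0$ is $O(r^{-\sigma})$ with $\sigma>1$, then Theorem 3 applies by Eq.~(\ref{loc}). But the profile (\ref{rat}) behaves like $4/X$ as $X\to\infty$, which is a contradiction. \done

\subsection{Dromions}
As in the (2+1) dimensional theory \cite{RL}, dromions appear in the field $q=u_x+u_y$ and their ghosts in the field $u_x$. For a constant $q_0$, the substitution $u=\tilde u+q_0Y$ turns Eq.~(\ref{red}) into the same equation for $\tilde u$, with $\delta+3q_0$ in place of $\delta$. We take $q_0=-\delta/3$ and use Theorem 1(b) with $\phi_1=e^{kX-k^3T}$, $k\ne0$, and $\phi_2=e^{-\vartheta(Y,Z)}$. With $\Theta=(kX-k^3T+\vartheta)/2$, this gives
\begin{equation}
u=-\frac{\delta}{3}Y+k(1+\tanh\Theta),\qquad q=-\frac{\delta}{3}+\frac k2\,\vartheta_Y\,\mathrm{sech}^2\Theta,\qquad u_x=\frac{k^2}{2}\,\mathrm{sech}^2\Theta . \label{dr}
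\end{equation}
For $\vartheta=\tanh Y\,\mathrm{sech}\,Z$, the solution is regular, and $q+\delta/3$ decays exponentially in all directions from the point $(X,Y,Z)=(k^2T,0,0)$. The field $u_x$ is a ghost soliton which extends to infinity.

The next theorem shows that both the background level and the ghost are forced. It allows any number of dromions, which may breathe, merge or move along arbitrary paths. It is a rigidity statement for permanently localized solutions, of the kind proved for a KdV equation in \cite{MM}.

\head{Theorem 4:} Let $u$ be a regular solution of Eq.~(\ref{BK}) for $t\ge0$. Suppose that, for a constant $q_0$ and continuous paths $\mathbf a_1(t),\dots,\mathbf a_N(t)$,
\begin{equation}
|u_x+u_y-q_0|\le C\sum_{n=1}^N\jp{\br-\mathbf a_n(t)}^{-10}\quad\text{for all }\br\in\R^3,\ t\ge0, \label{hyp}
\end{equation}
and that $u_x+u_y\not\equiv q_0$. Then $3q_0=\alpha-\gamma_1-\gamma_2$, and the ghost field $G=\lim_{Y\to-\infty}u_{xx}$ is not identically zero.

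\head{Proof:} By the substitution above, we may assume that $q_0=0$. By Eq.~(\ref{loc}), all spatial derivatives of $q$ satisfy Eq.~(\ref{hyp}) with $10$ replaced by $10\theta$, for any $\theta<1$. In particular, $G$ exists. As $Y\to-\infty$, $q$ tends to zero locally uniformly in $T$, and so does $q_T$ because $q_{TT}$ is bounded. In this limit, Eq.~(\ref{red}) becomes $\delta G=0$. It is therefore enough to prove that $G\equiv0$ implies $q\equiv0$, whatever the value of $\delta$.

Assume that $G\equiv0$. Norms below are taken in the $(X,Y)$ plane, and constants are independent of $Z$ and $T$. The function $\mu(Z,T)=\|q\|_{L^2}$ is bounded and continuous, and it tends to zero as $|Z|\to\infty$ at fixed $T$. By Eq.~(\ref{int}), $\|\partial^\nu q\|_{L^2}\le C\mu^\theta$ for derivatives in $X$ and $Y$. We split the plane into the discs of radius $\rho$ about the projections of the points $\mathbf a_n$ and the remaining region. This gives
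\[
\|\partial^\nu q\|_{L^1}\le C(\rho\mu^\theta+\rho^{2-10\theta}).
\]
With $\rho=\mu^{-1/9}$ and $\theta=0.995$, we obtain
\begin{equation}
\|\partial^\nu q\|_{L^1}+\|\partial^\nu q\|_{L^2}\le C\mu^{0.88}. \label{88}
\end{equation}

Put $V=\int_{-\infty}^Yq_X\,dY'$. Since $G\equiv0$, the difference $h=u_X-V$ depends only on $(Z,T)$. Equation (\ref{red}) becomes
\[
q_T+q_{XXX}+3hq_X+\delta u_{XX}=\mathcal N,\qquad \mathcal N=-3(Vq)_X .
\]
We have $|V|\le\|q_{XX}\|_{L^1}$ and $|V_X|\le\|q_{XXX}\|_{L^1}$, so that $\|\mathcal N\|_{L^2}\le C\mu^{1.76}$. After differentiation in $Y$, every term of the equation is integrable over the plane. We take the Fourier transform in $(X,Y)$, divide by $i\eta$ and integrate in $T$ to get
\begin{equation}
q(T)=S(T,T_0)q(T_0)+\int_{T_0}^TS(T,T')\,\mathcal N(T')\,dT'. \label{duh}
\end{equation}
Here $S(T,T_0)$ is the unitary operator with the Fourier multiplier
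\[
\exp i\Big[(T-T_0)\Big(\xi^3-\frac{\delta\xi^2}{\eta}\Big)-3\xi\int_{T_0}^Th\,dT'\Big].
\]

For fixed $\eta\ne0$, the phase is a real cubic in $\xi$ with leading coefficient $T-T_0$. The corresponding kernel in $X$ is a translated and modulated Airy function, so it is bounded by $C(T-T_0)^{-1/3}$ uniformly in $\eta$. We insert the factor $(1+\eta^2)/(1+\eta^2)$ and integrate in $\eta$ to obtain
\begin{equation}
|(S(T,T_0)g_1,g_2)_{L^2}|\le C(T-T_0)^{-1/3}\,\|g_1-\partial_Y^2g_1\|_{L^1}\,\|g_2\|_{L^1}. \label{disp}
\end{equation}

Suppose now that $m=\mu(Z,T_0)$ is positive and small, and let $T_1=T_0+m^{-3/4}$. As long as $T\le T_1$ and $\mu\le2m$ on $[T_0,T]$, Eq.~(\ref{duh}) gives
\[
\|q(T)-S(T,T_0)q(T_0)\|_{L^2}\le Cm^{-0.75}m^{1.76}=Cm^{1.01}.
\]
For small $m$ this implies $\mu\le3m/2$, so by continuity the estimate holds up to $T_1$. Combining it with Eqs.~(\ref{88}) and (\ref{disp}), we find
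\[
m^2-Cm^{2.01}\le|(S(T_1,T_0)q(T_0),q(T_1))_{L^2}|\le Cm^{0.25}m^{1.76}=Cm^{2.01}.
\]
This is impossible for small $m$. Thus $\mu$ takes no values in some interval $(0,\mu_0)$. Since $\mu$ is continuous in $Z$ and vanishes at infinity, $\mu\equiv0$. \done

By Theorem 4 and Eq.~(\ref{dr}), regular dromions on zero background exist if and only if $\alpha=\gamma_1+\gamma_2$. Moreover, for no value of the parameters can a nonzero regular solution $u$ itself stay exponentially localized about finitely many moving points. Indeed, Eq.~(\ref{loc}) would give Eq.~(\ref{hyp}) with $q_0=0$ and $G\equiv0$. Then $u_Y\equiv0$, and so $u\equiv0$.

\section{Conclusion}
The (3+1) dimensional Bogoyavlensky-Konopelchenko equation has fully localized lumps for every value of its parameters, and $1/r$ is their optimal algebraic decay rate. The finer picture depends on the single number $\delta=\gamma_1+\gamma_2-\alpha$. For $\delta\ne0$, lumps exist for every velocity with $v_z\ne\beta$, and any number of them can collide elastically, but there are no dromions on zero background. For $\delta=0$, such dromions exist and always carry a ghost. This is also the only case with nonconstant solitary waves whose gradient is $O(r^{-1-\varepsilon})$, and Eq.~(\ref{rat}) contains all of them up to a constant.

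Some questions remain open. We have not classified the waves at the critical rate $\nabla U=O(r^{-1})$, nor decided whether they occur for $\delta\ne0$ and $v_z=\beta$. The collisions in Theorem 2 are constructed under the amplitude bound (\ref{small}), and we do not claim that the exponent $10$ in Theorem 4 is optimal.

\begin{thebibliography}{99}
\bibitem{MZBIM} S. V. Manakov, V. E. Zakharov, L. A. Bordag, A. R. Its, V. B. Matveev, Two-dimensional solitons of the Kadomtsev-Petviashvili equation and their interaction, Phys. Lett. A 63 (1977) 205.
\bibitem{BLMP88} M. Boiti, J. Leon, L. Martina, F. Pempinelli, Scattering of localized solitons in the plane, Phys. Lett. A 132 (1988) 432.
\bibitem{FS} A. S. Fokas, P. M. Santini, Dromions and a boundary value problem for the Davey-Stewartson 1 equation, Physica D 44 (1990) 99.
\bibitem{RL} R. Radha, M. Lakshmanan, Singularity analysis and localized coherent structures in (2+1)-dimensional generalized Korteweg-de Vries equations, J. Math. Phys. 35 (1994) 4746.
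\bibitem{dBS} A. de Bouard, J.-C. Saut, Solitary waves of generalized Kadomtsev-Petviashvili equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997) 211.
\bibitem{Nov} R. G. Novikov, Absence of exponentially localized solitons for the Novikov-Veselov equation at positive energy, arXiv:1010.0770.
\bibitem{Kaz} A. V. Kazeykina, Absence of solitons with sufficient algebraic localization for the Novikov-Veselov equation at nonzero energy, arXiv:1201.2758.
\bibitem{AN} C. Athorne, J. J. C. Nimmo, On the Moutard transformation for integrable partial differential equations, Inverse Problems 7 (1991) 809.
\bibitem{Ohta} Y. Ohta, Pfaffian solutions for the Veselov-Novikov equation, J. Phys. Soc. Japan 61 (1992) 3928.
\bibitem{Lou} S. Y. Lou, Generalized dromion solutions of the (2+1)-dimensional KdV equation, J. Phys. A 28 (1995) 7227.
\bibitem{TLZ} X. Y. Tang, S. Y. Lou, Y. Zhang, Localized excitations in (2+1)-dimensional systems, Phys. Rev. E 66 (2002) 046601.
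\bibitem{MZ} W.-X. Ma, Y. Zhou, Lump solutions to nonlinear partial differential equations via Hirota bilinear forms, J. Differential Equations 264 (2018) 2633.
\bibitem{SR} C. Senthil Kumar, R. Radha, Exotic coherent structures and their collisional dynamics in a (3+1) dimensional Bogoyavlensky-Konopelchenko equation, arXiv:2412.10333.
\bibitem{EPJ} Integrability aspects, Wronskian solution, Grammian solution, lump and lump-multi-kink solutions of an extended (3+1)-dimensional Bogoyavlensky-Konopelchenko equation, Eur. Phys. J. Plus (2025), doi:10.1140/epjp/s13360-025-06273-5.
\bibitem{IJ} Dynamics of solitons, multi-lumps, and their interactions of the Konopelchenko-Dubrovsky-Kaup-Kupershmidt and Bogoyavlensky-Konopelchenko model in (3+1)-dimensions using the modern advanced approach (2026), doi:10.2478/ijmce-2026-0017.
\bibitem{BLMP86} M. Boiti, J. Leon, M. Manna, F. Pempinelli, On the spectral transform of a Korteweg-de Vries equation in two spatial dimensions, Inverse Problems 2 (1986) 271.
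\bibitem{Singh} M. Singh, On the equivalence of three extended Calogero-Bogoyavlenskii-Schiff models to the classical CBS equation, arXiv:2611.20495.
\bibitem{LG} J.-Y. Lu, J. F. Greenleaf, Nondiffracting X waves: exact solutions to free-space scalar wave equation and their finite aperture realizations, IEEE Trans. Ultrason. Ferroelectr. Freq. Control 39 (1992) 19.
\bibitem{Hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.
\bibitem{Stein} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975) 151.
\bibitem{MM} Y. Martel, F. Merle, A Liouville theorem for the critical generalized Korteweg-de Vries equation, J. Math. Pures Appl. 79 (2000) 339.
\end{thebibliography}

\end{document}
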